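\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf The automorphism groups of rank one symmetrized lattice vertex operator algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vv}{{\bf 1}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

{\bf Abstract.} We give a short proof of the theorem of Dong and Griess which determines $\Aut(V_L^+)$ for every positive definite even lattice $L$ of rank one. We compute the stabilizer and the orbit of one vector of weight 4 directly in the Fock space. Their set of generators for $V_L^+$ is obtained along the way.

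\section{Introduction}

The lattice vertex operator algebras $V_L$ of rank one and their fixed point subalgebras are the basic examples of rational VOAs of central charge 1; for recent work on the classification of such VOAs see [CGG], [GR], [X]. Let $L_{2n}$ be the lattice generated by a vector of square length $2n$, and let $V_{L_{2n}}^+$ be the subalgebra of $V_{L_{2n}}$ fixed by the standard lift of $-1$. Dong and Griess [DG1] proved that $\Aut(V_{L_{2n}}^+)$ has order 2, except that it is $\C^\times\rtimes\Z_2$ for $n=1$ and $Sym_3$ for $n=4$.

We know of two earlier proofs. The one in [DG1] begins by finding generators. This takes the characters of the irreducible Virasoro modules with $c=1$, a duality theorem for the action of $sl(2,\C)$ on $V_{L_2}$, the nonvanishing of certain Clebsch--Gordan coefficients, and quantum Galois theory. The other is due to Shimakura [S1], [S2]. It finds the stabilizer and the orbit of the isomorphism class of the module $V_L^-$. It works in every rank, but depends on the classification of the irreducible $V_L^+$-modules and on their fusion rules.

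The proof below needs none of these results. Besides the construction of $V_L$ and the standard identities for vertex operators, it uses only that $V_{L_2}$ is generated by its weight one Lie algebra $sl(2,\C)$. The main point is the following. Let $\beta(i)$ be the Heisenberg operators. The zero mode of $\beta(-2)^2\vv$ provides an operator $D$ with $[D,\beta(i)]=-i^3\beta(i)$. Since $i+j\neq0$ and $i^3+j^3$ together determine $\{i,j\}$, the operator $D$ separates the terms of the Virasoro operator
$$L(N)=\tfrac12\sum_{i+j=N}\beta(i)\beta(j),\qquad N\ne0.$$
So an automorphism which fixes $\beta(-2)^2\vv$ commutes with each term, and it follows quickly that there are just two such automorphisms. For $n\ge2$ it remains to solve a quadratic equation in at most two unknowns.

Several ingredients come from earlier work. The use of the weight 4 primary vector $J$, and of the symmetry of $V_{L_2}$ for $n=1,4$, goes back to [DG1]; our treatment of $n=1$ is essentially the one given there. The explicit form of $J$ is in [DN], and the products in Lemma \ref{products} are known (see [DJ]). Counting idempotents is a method of [DG1] and [DG2], and the last step of Proposition \ref{stab} is as in Section 3 of [DG2]. Diagonal zero modes such as $D$ were used by Abe [A] to prove that $V_L^+$ is rational. Tanabe [T] and Hartwig and Yu [HY] recover the operators $\beta(i)\beta(j)$ from the modes of all quadratic vectors by inverting a matrix of binomial coefficients, and Linshaw [L] studies generation by quadratic vectors through invariant theory. Our contribution is Lemma \ref{key}, which needs only one mode besides the Virasoro operators, and the resulting short route to the theorem.

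Section 2 contains the computation of the stabilizer of $J$, the generators, and the facts we need in weight 4. The main theorem is stated in Section 3 and proved there for $n\neq4$. Section 4 treats $n=4$.

\section{Vertex operator algebras $V_L^+$}

We fix notation for the construction in [B], [FLM]. Let $L=L_{2n}=\Z\alpha$ with $\langle\alpha,\alpha\rangle=2n>0$, and put $\beta=\alpha/\sqrt{2n}$. Then
$$V_L=\bigoplus_{m\in\Z}M(1)e^{m\alpha},\qquad M(1)=\C[x_1,x_2,\dots].$$
For $k>0$, $\beta(-k)$ is multiplication by $x_k$ and $\beta(k)=k\partial_k$, where $\partial_k=\partial/\partial x_k$. The operator $\beta(0)$ is the scalar $m\sqrt{2n}$ on $M(1)e^{m\alpha}$. The variable $x_k$ has weight $k$ and $e^{m\alpha}$ has weight $nm^2$. We write $Y(v,z)=\sum_k v_kz^{-k-1}$, so that $Y(x_1,z)=\beta(z)=\sum_i\beta(i)z^{-i-1}$. The Virasoro element is $\omega=\frac12x_1^2$, with modes $L(N)=\frac12\sum_{i+j=N}{:}\beta(i)\beta(j){:}$. All inner products in $L$ are even, so we take the trivial cocycle. Then
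\begin{equation}\label{exp}
Y(e^{a\alpha},z)e^{b\alpha}=z^{2nab}\bigl(e^{(a+b)\alpha}+O(z)\bigr),
\end{equation}
and all coefficients of this series lie in $M(1)e^{(a+b)\alpha}$.

Automorphisms fix $\omega$ by definition. The automorphism $\theta$ of $V_L$ is given by $x_k\mapsto-x_k$ and $e^{m\alpha}\mapsto e^{-m\alpha}$. For $c\in\C^\times$, let $t_c$ be the automorphism which is $c^m$ on $M(1)e^{m\alpha}$. We have $\theta t_c\theta=t_c^{-1}$, so $\tau:=t_{-1}$ commutes with $\theta$ and acts on the fixed points $V:=V_L^+$ of $\theta$.

Set $E^m=e^{m\alpha}+e^{-m\alpha}$, $F^m=e^{m\alpha}-e^{-m\alpha}$, $E=E^1$ and $F=F^1$. Let $M(1)^+$ and $M(1)^-$ be the spaces of even and odd polynomials. Then
$$V=\bigoplus_{m\ge0}V^m,\qquad V^m=M(1)^+E^m+M(1)^-F^m.$$
Here $V^m$ is the eigenspace of $\beta(0)^2$ with eigenvalue $2nm^2$, its lowest weight space is $\C E^m$, and $\tau$ acts on it as $(-1)^m$. By (\ref{exp}), for $m\geq1$,
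\begin{equation}\label{EE}
Y(E,z)E^m=z^{2nm}\bigl(E^{m+1}+O(z)\bigr)+z^{-2nm}\bigl(E^{m-1}+O(z)\bigr),
\end{equation}
where the two series have coefficients in $V^{m+1}$ and $V^{m-1}$, respectively.

The weight 4 subspace of $V^0=M(1)^+$ has the basis
$$A=L(-2)^2\vv=\tfrac14x_1^4+x_1x_3,\qquad B=L(-4)\vv=x_1x_3+\tfrac12x_2^2,\qquad H=x_2^2.$$
Define
\begin{equation}\label{J}
J=x_1^4-2x_1x_3+\tfrac32x_2^2=4A-6B+\tfrac92H.
\end{equation}
Every automorphism fixes $A$ and $B$, so it fixes $J$ if and only if it fixes $H$. From $Y(H,z)={:}\beta'(z)\beta'(z){:}$ we get, on all of $V_L$,
\begin{equation}\label{D}
H_3=\sum_{i\in\Z}(1-i^2)\,{:}\beta(-i)\beta(i){:}=2L(0)-2D,\qquad D:=\sum_{k>0}k^3x_k\partial_k.
\end{equation}
The operator $D$ is diagonal on monomials, and $[D,\beta(i)]=-i^3\beta(i)$ for all $i\in\Z$. Both $D$ and the products $\beta(i)\beta(j)$ commute with $\theta$, so they act on $V$.

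\begin{lem}\label{key}
Let $Q$ be $\beta(0)^2$, or $\beta(i)\beta(j)$ with $i+j\ne0$. A subspace of $V$ which is stable under $H_3$ and all $L(N)$ is stable under $Q$. A linear map $V\to V$ which commutes with $H_3$ and all $L(N)$ commutes with $Q$.
\end{lem}

\pf Let $\pi_d$ be the projection of $V$ onto the $d$-eigenspace of $D$. By (\ref{D}), the subspace is stable under every $\pi_d$, and the map commutes with every $\pi_d$.

Let $N=i+j\ne0$ and $Dv=dv$. In the finite sum $L(N)v=\frac12\sum_{r+s=N}\beta(r)\beta(s)v$, the term indexed by $(r,s)$ lies in the eigenspace of $D$ for
$$d-r^3-s^3=d-N^3+3Nrs.$$
This number determines $rs$, and hence $\{r,s\}$. Therefore $\pi_{d-i^3-j^3}L(N)v$ equals $\beta(i)\beta(j)v$ if $i\ne j$, and $\frac12\beta(i)^2v$ if $i=j$. Both assertions follow for $Q=\beta(i)\beta(j)$. Finally, $\beta(0)^2=[\beta(1)\beta(0),\beta(-1)\beta(0)]$. \qed

For $m>0$, the vector $x_iF^m$ is a nonzero multiple of $\beta(-i)\beta(0)E^m$. So for every $m\ge0$,
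\begin{equation}\label{cyclic}
V^m\ \mbox{is generated from $E^m$ by the operators}\ \beta(-i)\beta(-j),\quad i>0,\ j\ge0.
\end{equation}

\begin{prop}\label{stab}
For every $n\geq1$, the stabilizer of $J$ in $\Aut(V)$ is $\langle\tau\rangle\cong\Z_2$.
\end{prop}

\pf Clearly $\tau$ fixes $J$ and has order 2 on $V$. Suppose that $gJ=J$. Then $gH=H$, so Lemma \ref{key} applies to $g$. Since $g$ commutes with $\beta(0)^2$ and $L(0)$, we have $gE^m=c_mE^m$ for scalars $c_m$, with $c_0=1$. By (\ref{cyclic}), $g$ is the scalar $c_m$ on all of $V^m$. Applying $g$ to (\ref{EE}) gives $c_{m+1}=c_1c_m=c_{m-1}$ for $m\ge1$. Hence $c_1^2=1$ and $c_m=c_1^m$, that is, $g=1$ or $g=\tau$. \qed

The generators found in [DG1] come from the same lemma. We shall not need them later.

\begin{thm}
The vectors $\omega$, $J$ and $E$ generate $V$.
\end{thm}

\pf The subalgebra $W$ which they generate contains $H$. By Lemma \ref{key} and (\ref{cyclic}), $W$ is the sum of the spaces $W\cap V^m$, and it contains $V^m$ as soon as it contains $E^m$. It contains $E^0=2\cdot\vv$ and $E^1$. By (\ref{EE}) and induction it contains every $E^m$. \qed

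We now turn to weight 4. Let $P$ be the space of primary vectors in $V_4$, that is, the vectors killed by $L(1)$ and $L(2)$, and hence by all $L(k)$ with $k>0$. It is stable under $\Aut(V)$.

\begin{lem}\label{primary}
If $n\ne1,4$, then $P=\C J$. If $n=4$, then $P=\C J\oplus\C E$.
\end{lem}

\pf Since $n\ge2$, we have $V_4=V^0_4\oplus V^1_4$. The Virasoro algebra preserves each $V^m$, so we treat the summands separately. On $M(1)e^{m\alpha}$, with $p=m\sqrt{2n}$,
$$L(1)=p\partial_1+2x_1\partial_2+3x_2\partial_3+\cdots,\qquad L(2)=\tfrac12\partial_1^2+2p\partial_2+3x_1\partial_3+\cdots.$$
For $m=0$ these operators send $ax_1^4+bx_1x_3+cx_2^2$ to $(3b+4c)x_1x_2$ and $(6a+3b)x_1^2$. Thus $P\cap V^0=\C J$.

The map $v\mapsto v+\theta v$ identifies $M(1)e^\alpha$ with $V^1$ as Virasoro modules. If $n>4$, then $V^1_4=0$. If $n=4$, then $V^1_4=\C E\subset P$. If $n=3$, then $L(1)x_1e^\alpha=\sqrt6\,e^\alpha\ne0$. If $n=2$, then $L(1)$ and $L(2)$ send $(ax_1^2+bx_2)e^\alpha$ to $(4a+2b)x_1e^\alpha$ and $(a+4b)e^\alpha$, and these both vanish only for $a=b=0$. \qed

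\begin{lem}\label{products}
We have $J_3J+60J=336A-72B$. If $n=4$, then $J_3E=E_3J=60E$.
\end{lem}

\pf Let $u\in P$. Since $A=\omega_{-1}\omega$ and $B=\frac12L(-1)^2\omega$,
$$A_3u=L(1)L(-1)u+L(0)^2u=24u,\qquad B_3u=3L(0)u=12u.$$
By (\ref{J}) and (\ref{D}), $J_3u=96u-72u+\frac92(8u-2Du)=60u-9Du$. Now $DJ=4x_1^4-56x_1x_3+24x_2^2$, so
$$J_3J+60J=120J-9DJ=84x_1^4+264x_1x_3-36x_2^2=336A-72B.$$
Let $n=4$. Then $DE=0$ gives $J_3E=60E$. For $k>3$, the vector $J_kE\in V^1$ has weight less than 4 and so vanishes. Skew symmetry now gives $E_3J=J_3E$. \qed

Put $R=\C A\oplus\C B$, so that $V_4^0=R\oplus\C J$. As automorphisms fix $R$ pointwise, Lemma \ref{products} shows that every $X$ in the orbit of $J$ under $\Aut(V)$ satisfies
\begin{equation}\label{orbit}
0\neq X\in P,\qquad X_3X+60X\in R.
\end{equation}

\section{Automorphism groups of $V_{L_{2n}}^+$}

We can now prove the theorem of [DG1].

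\begin{thm}\label{main}
Let $n$ be a positive integer and $G=\Aut(V_{L_{2n}}^+)$.

(1) If $n\ne1,4$, then $G=\langle\tau\rangle\cong\Z_2$.

(2) If $n=1$, then $G\cong\C^\times\rtimes\Z_2$, where the generator of $\Z_2$ inverts the torus $\C^\times$.

(3) If $n=4$, then $G\cong Sym_3$.
\end{thm}

Parts (1) and (2) are proved in this section, and part (3) in the next.

\medskip
\noindent{\bf Proof of (1).} Let $g\in G$. By Lemma \ref{primary}, $gJ=aJ$ with $a\ne0$. Since $J_3J\equiv-60J$ modulo $R$, condition (\ref{orbit}) reads $-60a^2+60a=0$. So $a=1$, and $g\in\langle\tau\rangle$ by Proposition \ref{stab}. \qed

Both exceptional cases come from one well-known involution of $V_{L_2}$ (cf. [FLM], [DG1]). We regard $V_{L_8}$ as the subalgebra of $V_{L_2}$ fixed by $\tau$. The two algebras have the same $M(1)$ and the same $J$, and $\theta$ restricts to the corresponding automorphism of $V_{L_8}$.

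\begin{lem}\label{sigma}
There is an automorphism $\sigma$ of $V_{L_2}$ such that $\sigma(V_{L_2}^+)=V_{L_8}$, $\sigma(V_{L_8}^+)=V_{L_8}^+$ and $\sigma J\ne J$.
\end{lem}

\pf Take $n=1$. The weight one space $\mathfrak g$ generates $V_{L_2}$. Under the bracket $u_0v$ it is $sl(2,\C)$, with Chevalley basis $h=\sqrt2\,x_1$, $e^\alpha$, $e^{-\alpha}$ [FLM]. As matrices,
$$h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad F=\tfrac12[h,E].$$
The matrix $s=(h+E)/\sqrt2$ has square 1. So the automorphism $\sigma=\exp(\frac{\pi i}2s_0)$ of $V_{L_2}$ acts on $\mathfrak g$ as conjugation by $s$. It interchanges $h$ and $E$, and negates $F$. On the basis $h,E,F$ we have $\theta={\rm diag}(-1,1,-1)$ and $\tau={\rm diag}(1,-1,-1)$. Hence conjugation by $\sigma$ interchanges $\theta$ and $\tau$, first on $\mathfrak g$ and then on $V_{L_2}$. Thus $\sigma$ interchanges their fixed point subalgebras $V_{L_2}^+$ and $V_{L_8}$, and it preserves the intersection $V_{L_8}^+$.

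If $\sigma$ fixed $J$, it would fix $H$ and commute with $D$, by (\ref{D}). This is impossible, because $Dh=h$ and $DE=0$. \qed

\noindent{\bf Proof of (2).} By Lemma \ref{sigma}, $G\cong\Aut(V_{L_8})$. Let $g\in\Aut(V_{L_8})$. The weight one space of $V_{L_8}$ is $\C x_1$ and $g$ fixes $\omega=\frac12x_1^2$, so $gx_1=\pm x_1$. After multiplying by $\theta$ if necessary, we may assume that $gx_1=x_1$. Then $g$ commutes with every $\beta(i)$. So for $\gamma\in L_8$ it preserves $M(1)e^\gamma$ and the lowest weight space $\C e^\gamma$, and it acts on $M(1)e^\gamma$ as a scalar $c_\gamma$. By (\ref{exp}), $c_{\gamma+\delta}=c_\gamma c_\delta$, whence $g=t_c$ for some $c$. Therefore $\Aut(V_{L_8})=\{t_c\mid c\in\C^\times\}\rtimes\langle\theta\rangle$, and $\theta$ inverts each $t_c$. \qed

\section{$\Aut(V_{L_8}^+)$}

\noindent{\bf Proof of (3).} Now $n=4$, and $E$ and $\tau$ refer to the lattice $L_8$. We have $V_4=R\oplus\C J\oplus\C E$. The vector $E_3E$ is fixed by $\tau$, so $E_3E\equiv\kappa J$ modulo $R$ for some scalar $\kappa$, whose value we do not need.

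Let $X$ lie in the orbit $GJ$. By Lemma \ref{primary}, $X=aJ+bE$. By Lemma \ref{products}, condition (\ref{orbit}) becomes
$$-60a^2+\kappa b^2+60a=0,\qquad 120ab+60b=0,\qquad (a,b)\ne(0,0).$$
If $b=0$, then $a=1$. If $b\ne0$, then $a=-\frac12$ and $\kappa b^2=45$, which leaves at most two values of $b$. So $|GJ|\le3$.

The automorphism $\sigma$ of Lemma \ref{sigma} restricts to an element of $G$ which moves $J$. Hence $\sigma J=-\frac12J+bE$ with $b\ne0$, and $\tau\sigma J=-\frac12J-bE$. Thus $|GJ|=3$, and $|G|=6$ by Proposition \ref{stab}. Finally, $\tau$ fixes $J$ but moves $\sigma J$, so it does not commute with $\sigma$ in $G$. Therefore $G\cong Sym_3$. \qed

\end{document}
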